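\documentclass[reqno,12pt]{amsart}
\usepackage[margin=1.2in]{geometry}
\usepackage{amssymb,amsthm,amsmath}
\usepackage[hidelinks]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{claim}[thm]{Claim}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{conv}[thm]{Convention}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}

\newenvironment{claimproof}{\par\noindent\textit{Proof.}}{\hfill$\blacksquare$\par\medskip}

\newcommand{\A}{\mathbb{A}}
\newcommand{\F}{\mathbb{F}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\V}{\mathbb{V}}
\newcommand{\W}{\mathbb{W}}
\newcommand{\sO}{\mathcal{O}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cY}{\mathcal{Y}}
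\newcommand{\m}{\mathfrak{m}}
\newcommand{\n}{\mathfrak{n}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\fc}{\mathfrak{c}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\bx}{\mathbf{x}}
\DeclareMathOperator{\sht}{ht}
\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\Ker}{Ker}

\title[Calabi--Yau hypersurfaces of almost maximal height]
{Calabi--Yau hypersurfaces of almost maximal height in every characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that the bound of van der Geer and Katsura on the Artin--Mazur height is asymptotically sharp for Calabi--Yau hypersurfaces in every positive characteristic.
For all large $n$ and all primes $p$, each positive integer up to $(1-e^{-\sqrt{n}/8})(h^{1,n-1}+1)$ is the height of a smooth Calabi--Yau hypersurface of dimension $n$ over $\overline{\F}_p$.
This determines, to within one, the least dimension in which a given large height occurs.
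\end{abstract}

\maketitle

\setcounter{tocdepth}{2}
\tableofcontents

\section{Introduction}

The \emph{Artin--Mazur height} of a Calabi--Yau variety $X$ of dimension $n$ in characteristic $p>0$ is the height of the one-dimensional formal group attached to $X$ in \cite{AM}.
Yobuko \cite[Theorem~4.5]{Yob19} identified it with the \emph{quasi-$F$-split height} $\sht(X)$.
Van der Geer and Katsura \cite[Corollary~2.3]{GK} proved that a finite height is at most $h^{1,n-1}+1$, where $h^{1,n-1}=\dim H^{n-1}(X,\Omega^1_X)$.
The Hodge numbers of a smooth hypersurface do not depend on the characteristic \cite{Del}.
Thus, for a smooth Calabi--Yau hypersurface $X\subset \P^{n+1}$ with $n\geq 3$, the bound reads
\begin{equation}\label{eq:GK}
\sht(X)=\infty \quad\text{or}\quad \sht(X)\leq H(n):=\binom{2n+3}{n+2}-(n+2)^2+1.
\end{equation}
The number $H(n)$ has order of magnitude $4^n/\sqrt{n}$.

In the other direction, Kawakami, Takamatsu, and Yoshikawa \cite[Theorem~4.18]{KTY2} used their Fedder-type criterion \cite{KTY1} to realize every positive integer $h$ as the height of a Calabi--Yau hypersurface over $\overline{\F}_p$, for every $p$.
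For $h>1$ their hypersurface has dimension $p^h-3$, so the heights obtained in dimension $n$ have size about $\log_p n$.
Individual examples of large height are also known, such as a quintic threefold of height $60$ over $\F_2$ \cite{KTY1} and weighted Delsarte threefolds of heights $42$ and $82$ in particular characteristics \cite{Goto}.

In this paper, we raise the range of heights from $\log_p n$ to $(1-o(1))H(n)$, uniformly in $p$.
Our results are as follows.

\begin{description}
\item[Asymptotic sharpness of the height bound] \textup{}\\
There is an absolute constant $n_0$ such that, for every $n\geq n_0$, every prime $p$, and every integer $h$ with
\[
1\leq h\leq \bigl(1-e^{-\sqrt{n}/8}\bigr)H(n),
\]
some smooth Calabi--Yau hypersurface of dimension $n$ over $\overline{\F}_p$ has height $h$ (Theorem~\ref{thm:main}).

\item[The least dimension for a given height] \textup{}\\
For large $h$, the least dimension of a Calabi--Yau hypersurface of height $h$ over $\overline{\F}_p$ exceeds the lower bound given by \eqref{eq:GK} by at most one.
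For $h$ outside a set of density zero, it equals that lower bound for every $p$ (Corollary~\ref{cor:dimension}).
In particular, the dimension $p^h-3$ can be replaced by
\[
\log_4 h+\tfrac12\log_4\log h+O(1),
\]
and this is optimal.
\end{description}

We do not prove that every $h\leq H(n)$ occurs.
Moreover, $n_0$ is effective but very large, so nothing new is obtained for quintic threefolds (see Remark~\ref{rmk:open}).

As in \cite[Section~4.4]{KTY2}, the proof uses the equations of the height strata given by the Fedder-type criterion.
We take them in the matrix form of Takamatsu and Yoshikawa \cite{TY}, who also related the rank of their Jacobian matrix to the non-splitting index.
The idea of studying height strata at a point of infinite height is familiar from the work of Ogus \cite{Ogus} on K3 surfaces.
Our point is a product $f_0$ of non-$F$-split equations in disjoint sets of variables (cf.\ the results on fiber products in \cite{KTY2, Yob23}).

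In Section~\ref{sec:degeneration}, we compute the leading terms of the equations along $f_0+\epsilon g$.
They are governed by one linear functional and by the Cartier operator of the divisor $\{f_0g=0\}$, and all but the first vanish when $g$ is a product of quadrics.
In Section~\ref{sec:monodromy}, we show that the first $(1-o(1))H(n)$ of them have independent differentials at such a point.
For this we specialize $\{f_0g=0\}$ to a hyperplane arrangement, where the Cartier-fixed forms are the usual logarithmic forms (cf.~\cite{OS}), and we use monodromy reflections in the manner of Picard--Lefschetz theory.
In Section~\ref{sec:existence}, we check that the resulting strata contain smooth hypersurfaces.

\section{Preliminaries}

\subsection{Notation and terminology}\label{subsec:notation}
Throughout, $k$ is an algebraically closed field of characteristic $p>0$, and $N\geq 3$.

\begin{itemize}
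\item We put $S:=k[x_1,\ldots,x_N]$, $\m^{[p]}:=(x_1^p,\ldots,x_N^p)$, and $\bx:=x_1\cdots x_N$.
A subscript $d$ on a graded object denotes its part of degree $d$.
We put $M:=\dim S_N=\binom{2N-1}{N}$.
The \emph{height} of a non-zero $f\in S_N$ is $\sht(f):=\sht(\Proj S/(f))$.

\item Let $\sO$ be a perfect $k$-algebra and $\sO[x]:=\sO\otimes_kS$.
For $F=\sum F_\alpha x^\alpha\in\sO[x]$, we write $\langle F\rangle$ for the coefficient of $\bx^{p-1}$, and we put
\[
u(F):=\sum_{\beta} \bigl(F_{p\beta+(p-1,\ldots,p-1)}\bigr)^{1/p}x^\beta .
\]
The map $u$ is additive and satisfies $u(a^pF)=a\,u(F)$.
If $F$ is homogeneous of degree $(p-1)N$, then $u(F)=\langle F\rangle^{1/p}$, and this vanishes if and only if $F\in\m^{[p]}$.

\item If $a\in\sO[x]$ is the sum of its terms $a_1,\ldots,a_t$, then, following \cite{KTY1}, we put
\[
\Delta_1(a):=\sum_{\substack{0\leq \alpha_1,\ldots,\alpha_t\leq p-1\\ \alpha_1+\cdots+\alpha_t=p}}\frac1p\binom{p}{\alpha_1,\ldots,\alpha_t}a_1^{\alpha_1}\cdots a_t^{\alpha_t}.
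\]
We write $F\sim F'$ if $F-F'$ is a $p$-th power in $\sO[x]$.
\end{itemize}

We use the following standard properties of $u$.
The first two are clear on monomials, and the third holds because $u$ is the Cartier operator on the forms $F\,dx_1\wedge\cdots\wedge dx_N$.
\begin{itemize}
\item[(u1)] Suppose that the variables are divided into blocks and that $F_j$ involves only the $j$-th block.
Then $u(\prod F_j)=\prod u_j(F_j)$ and $\langle\prod F_j\rangle=\prod\langle F_j\rangle_j$, where the subscript $j$ refers to the variables of the $j$-th block.
\item[(u2)] We have $u(x_i^{p-1}F)|_{x_i=0}=u(F|_{x_i=0})$, where the right-hand side is taken in the remaining variables.
\item[(u3)] A linear change of coordinates of determinant one preserves $u$ and $\langle-\rangle$ on forms of degree $(p-1)N$, and preserves $u$ in every degree.
For linear forms $L_1,\ldots,L_N$, we have $\langle (L_1\cdots L_N)^{p-1}\rangle=\det(L_1,\ldots,L_N)^{p-1}$.
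\end{itemize}

Let $\phi$ be the lift of Frobenius on $W(\sO)[x]$ with $\phi(x_i)=x_i^p$.
For the coefficientwise Teichm\"uller lift $\tilde a$ of $a$, the element $(\tilde a^p-\phi(\tilde a))/p$ reduces to $\Delta_1(a)$, and any other lift changes this reduction by a $p$-th power.
Hence
\begin{align}
\Delta_1(ab)&\sim a^p\Delta_1(b)+b^p\Delta_1(a),\label{eq:product}\\
\Delta_1(a+b)&\sim \Delta_1(a)+\Delta_1(b)+\sum_{i=1}^{p-1}\frac1p\binom pi a^{p-i}b^{i}.\label{eq:sum}
\end{align}

\subsection{The Fedder-type criterion}
In this subsection, we put the criterion of \cite{KTY1} in the form that we need.

\begin{thm}[{\cite[Theorem~5.8]{KTY1}, \cite[Theorem~3.14]{KTY2}}]\label{thm:Fedder}
Let $0\neq f\in S_N$ and $\theta(a):=u(\Delta_1(f^{p-1})a)$. Then
\[
\sht(f)=\inf\{\,i\geq1\mid \theta^{i-1}(f^{p-1})\notin\m^{[p]}\,\}.
\]
\end{thm}

\begin{conv}\label{conv:b}
Let $f\in\sO[x]_N$, and choose $\Delta\in\sO[x]_{pN}$ with $\Delta\sim\Delta_1(f)$.
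For $w\in\sO[x]_N$ and $i\geq1$, we put
\[
\lambda(w):=\langle f^{p-2}w\rangle,\qquad T(w):=u(\Delta f^{p-2}w),\qquad b_i:=\lambda(T^{i-1}f).
\]
The element $b_i^{p^{i-1}}$ is the coefficient of $\bx^{p^i-1}$ in
$f^{(p-2)p^{i-1}}(\Delta f^{p-2})^{(p^{i-1}-1)/(p-1)}f$.
In particular, it is a polynomial in the coefficients of $f$ and $\Delta$.
\end{conv}

For $\Delta=\Delta_1(f)$, the next lemma is the height formula of \cite{TY}.

\begin{lem}\label{lem:criterion}
In Convention~\ref{conv:b}, assume that $\sO=k$ and $f\neq0$. Then $\sht(f)=\inf\{\,i\mid b_i\neq0\,\}$.
\end{lem}

\begin{proof}
By \eqref{eq:product}, we have $\Delta_1(f^{p-1})=-f^{p(p-2)}\Delta+\psi^p$ for some $\psi\in S$. Thus
\[
\theta(f^{p-2}w)=-f^{p-2}T(w)+\psi\,\lambda(w)^{1/p}.
\]
If $b_1=\cdots=b_{i-1}=0$, it follows that $\theta^{i-1}(f^{p-1})=\pm f^{p-2}T^{i-1}(f)$.
This element lies in $\m^{[p]}$ exactly when $b_i=0$, so Theorem~\ref{thm:Fedder} applies.
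\end{proof}

\begin{lem}\label{lem:cubic}
There is a cubic form $E\in k[x_1,x_2,x_3]$ such that $\langle E^{p-1}\rangle=0$ and $\langle E^{p-2}x_1x_2x_3\rangle\neq0$.
\end{lem}

\begin{proof}
Let $E$ define a supersingular elliptic curve.
Its height is two (see, e.g., \cite[Theorem~3.2]{Yob23}), so $\langle E^{p-1}\rangle=0$ and $\lambda\neq0$ by Lemma~\ref{lem:criterion}.
Products of three linear forms span the space of cubics.
Hence $\lambda(L_1L_2L_3)\neq0$ for general linear forms $L_1,L_2,L_3$.
We scale them to have determinant one and take them as coordinates.
\end{proof}

\subsection{Two elementary lemmas}

\begin{lem}\label{lem:semilinear}
Let $T$ be a $p^{-1}$-linear endomorphism of a finite-dimensional $k$-vector space $B$, and let $\V$ be the $\F_p$-vector space of its fixed vectors.
\begin{itemize}
\item[\textup{(1)}] If a subset of $\V$ spans $B$ over $k$, then $T$ is bijective and this subset spans $\V$ over $\F_p$.
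\item[\textup{(2)}] Let $\lambda$ be a linear functional on $B$ with $\dim_{\F_p}\lambda(\V)\geq s$.
Then the linear functionals $w\mapsto\lambda(T^{i-1}w)^{p^{i-1}}$ for $1\leq i\leq s$ are linearly independent.
\end{itemize}
\end{lem}

\begin{proof}
For (1), choose a basis of $B$ in the subset. In this basis, $T$ takes $p$-th roots of the coordinates.
For (2), a non-trivial relation would give a non-zero polynomial $\sum_{i\leq s} c_iX^{p^{i-1}}$ vanishing on $\lambda(\V)$, which has at least $p^s$ elements.
\end{proof}

\begin{defn}
A subspace $W\subseteq S_N$ \emph{separates first jets} if $W+(\fp^2)_N=S_N$ for the homogeneous ideal $\fp$ of every closed point of $\P^{N-1}$.
Since $\P^{N-1}$ is proper, this is an open condition on each Grassmannian of $S_N$.
\end{defn}

\begin{lem}\label{lem:Bertini}
Let $Z\subseteq S_N$ be a smooth irreducible locally closed subvariety, all of whose tangent spaces separate first jets.
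Then a general $f\in Z$ defines a smooth hypersurface.
\end{lem}

\begin{proof}
For each $\fp$, the morphism $Z\to (S/\fp^2)_N\cong\A^N$ is smooth.
Hence the members of $Z$ that are singular at a given point form a subset of codimension at least $N$.
Since $\dim\P^{N-1}<N$, the assertion follows.
\end{proof}

\section{Height strata near a reducible hypersurface}\label{sec:degeneration}

\subsection{The limit equations}
In this subsection, we introduce the functions that will appear as the leading terms of the $b_i$.

\begin{conv}\label{conv:blocks}
Let $r\geq3$, and divide the variables into $r$ non-empty blocks of sizes $N_1,\ldots,N_r$.
Let $\bx_j$ be the product of the variables in the $j$-th block.
Let $E_j$ be a form of degree $N_j$ in these variables such that
\begin{equation}\label{eq:Ej}
\langle E_j^{p-1}\rangle_j=0\qquad\text{and}\qquad \langle E_j^{p-2}\bx_j\rangle_j\neq0 .
\end{equation}
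We put $f_0:=E_1\cdots E_r$. For $g,w\in S_N$, we define
\[
\lambda_0(w):=\langle f_0^{p-2}w\rangle,\qquad T_g(w):=u\bigl((f_0g)^{p-1}w\bigr),\qquad w_g:=u\bigl(f_0^{p-1}\Delta_1(g)\bigr).
\]
Finally, we put $\ell_{g,i}(w):=\lambda_0(T_g^{i-1}w)^{p^{i-1}}$ for $i\geq1$, and
\[
\beta_1(g):=\lambda_0(g),\qquad \beta_i(g):=\lambda_0(T_g^{i-2}w_g)^{p^{i-1}}\quad(i\geq2).
\]
Since $u(f_0^{p-1})=0$, we may replace $\Delta_1(g)$ in the definition of $w_g$ by any $\sim$-equivalent element.
\end{conv}

\begin{lem}\label{lem:limit}
With the notation of Convention~\ref{conv:blocks}, the following hold.
\begin{itemize}
\item[\textup{(1)}] If $F$ divides $f_0g$, then $T_g$ preserves $(F)_N$. Each $\ell_{g,i}$ vanishes on each $(E_j)_N$.
\item[\textup{(2)}] The function $\beta_i$ is a polynomial on $S_N$, and its differential at $g$ is $\ell_{g,i}$.
\item[\textup{(3)}] If $g$ is a product of forms of degree at most two, then $\beta_i(g)=0$ for all $i\geq2$.
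\end{itemize}
\end{lem}

\begin{proof}
The first part of (1) follows from $u(F^pa)=Fu(a)$.
As $E_j^{p-1}\in\m^{[p]}$, the functional $\lambda_0$ vanishes on $(E_j)_N$, and the second part follows.

Assertion (2) is clear for $i=1$. For $i\geq2$, the value $\beta_i(g)$ is the coefficient of $\bx^{p^i-1}$ in
\[
f_0^{(p-2)p^{i-1}}\,(f_0g)^{p^{i-1}-p}\,f_0^{p-1}\Delta_1(g).
\]
The exponent of $g$ is divisible by $p$, so only $\Delta_1(g)$ contributes to the derivative.
If $a_\mu$ is the coefficient of a monomial $\mu$ in $g$, then $\partial\Delta_1(g)/\partial a_\mu=g^{p-1}\mu-a_\mu^{p-1}\mu^p$.
The second term contributes nothing because $u(f_0^{p-1}\mu^p)=0$, and the first contributes $\ell_{g,i}(\mu)$.

For (3), we show that $w_g=0$.
By \eqref{eq:product}, it is enough to prove $u(f_0^{p-1}\mu)=0$ for every monomial $\mu$ of degree at most $2p$.
Since $r\geq3$, the part $\mu_j$ of $\mu$ in some block $j$ has degree less than $p$.
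Then $u_j(E_j^{p-1}\mu_j)$ has degree less than one, and it has no constant term as $E_j^{p-1}\in\m^{[p]}$.
Thus it is zero, and we conclude by (u1).
\end{proof}

\subsection{Leading terms of the height equations}
We now realize the $\beta_i$ as limits of equations for the height strata.
The first equation need not hold at a product of quadrics, so we also arrange to shift it by an arbitrary constant.

\begin{prop}\label{prop:leading}
With the notation of Convention~\ref{conv:blocks}, let $s\geq1$ and $c\in k$.
There exist an integer $q>0$, forms $f'_\eta\in S_N$ for $\eta\in k^\times$, and polynomial functions $B_1,\ldots,B_s$ on $\A^1\times S_N$ with the following properties.
\begin{itemize}
\item[\textup{(1)}] Let $\eta\neq0$ and $h\leq s$. If $B_1,\ldots,B_{h-1}$ vanish at $(\eta,g)$ and $B_h$ does not, then $\sht(f'_\eta+\eta^qg)=h$.
\item[\textup{(2)}] We have $B_1(0,g)=\beta_1(g)-c$, and $B_i(0,g)=\beta_i(g)$ for $2\leq i\leq s$.
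\end{itemize}
\end{prop}

\begin{proof}
Let $g$ be the form of degree $N$ with indeterminate coefficients.
Let $k[\epsilon,\eta,g]$ be the polynomial ring in $\epsilon$, $\eta$, and these coefficients, and let $\sO$ be its perfection.
We put
\[
D:=E_r+\eta\,\bx_r,\qquad F:=E_3\cdots E_{r-1}D,\qquad f_\eta:=E_1E_2F.
\]
We define $\lambda^\eta$, $T^\eta_g$, $w^\eta_g$, and $\beta^\eta_i(g)$ as in Convention~\ref{conv:blocks}, with $f_\eta$ in place of $f_0$.
The $\beta_i^\eta(g)$ are polynomials in $\eta$ and $g$.
We apply Convention~\ref{conv:b} to $f:=f_\eta+\epsilon g$ and
\[
\Delta:=\Delta_0+\epsilon^p\Delta_1(g)+\sum_{i=1}^{p-1}\frac1p\binom pi\epsilon^ig^if_\eta^{p-i},
\]
where
\[
\Delta_0:=(E_2F)^p\Delta_1(E_1)+(E_1F)^p\Delta_1(E_2)+(E_1E_2)^p\Delta_1(F).
\]
By \eqref{eq:product} and \eqref{eq:sum}, we have $\Delta\sim\Delta_1(f)$, as required.

\begin{claim}\label{claim:epsilon}
For every $i\geq1$, there is $\Psi_i\in k[\epsilon,\eta,g]$ such that
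\[
b_i^{p^{i-1}}=\pm\,\epsilon^{p^{i-1}}\bigl(\beta^\eta_i(g)+\epsilon\Psi_i(\epsilon,\eta,g)\bigr).
\]
\end{claim}

\begin{claimproof}
Let $I:=(E_1,E_2)\subseteq\sO[x]$, and let $I^{[p]}:=(E_1^p,E_2^p)$. Then $\Delta_0\in I^{[p]}$ and $u(I^{[p]})\subseteq I$.
From $u_1(E_1^{p-1})=u_2(E_2^{p-1})=0$ and (u1), we get
\begin{equation}\label{eq:vanishing}
u(f_\eta^{p-1})=0,\qquad u(\Delta_0f_\eta^{p-1})=0,\qquad \lambda^\eta(I_N)=0 .
\end{equation}
Write $\Delta f^{p-2}=\sum_j\epsilon^jG_j$, where $G_j$ does not involve $\epsilon$. Expanding, we find
\begin{gather*}
G_0=\Delta_0f_\eta^{p-2},\qquad G_j\in I^{[p]}\quad(j\leq p-2),\\
G_{p-1}=-(f_\eta g)^{p-1},\qquad G_p=f_\eta^{p-2}\bigl(\Delta_1(g)+\nu g^p\bigr)
\end{gather*}
for some $\nu\in\F_p$. The coefficient in $G_{p-1}$ comes from
\[
\sum_{i=1}^{p-1}\frac1p\binom pi\binom{p-2}{p-1-i}=\frac1p\binom{2p-2}{p-1}\equiv-1\pmod p .
\]

Let $\n\subseteq\sO$ be the ideal generated by all $p$-power roots of $\epsilon$, and put $\Lambda:=I_N+\epsilon\,\sO[x]_N$.
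We have
\[
T(w)=\sum_j\epsilon^{j/p}u(G_jw).
\]
If $w\in I_N$, then $G_jw\in I^{[p]}$ for $j\leq p-1$, and so $T(w)\in\Lambda$.
For an arbitrary $w\in\sO[x]_N$, every term of $T(\epsilon w)$ with $j\neq p-1$ lies in $\n\Lambda$. Hence
\begin{equation}\label{eq:T outer}
T(\epsilon w)\equiv-\epsilon\,T^\eta_g(w)\pmod{\n\Lambda}.
\end{equation}
In particular, $T$ preserves $\Lambda$ and $\n\Lambda$.

In $T(f_\eta)$, the term with $j=0$ vanishes by \eqref{eq:vanishing}, the term with $j=p$ equals $\epsilon w^\eta_g$, and all other terms lie in $\n\Lambda$.
Moreover, $T^\eta_g(g)=g\,u(f_\eta^{p-1})=0$.
Therefore $T(f)\equiv\epsilon w_g^\eta$, and \eqref{eq:T outer} gives
\[
T^{i-1}(f)\equiv(-1)^i\epsilon\,(T^\eta_g)^{i-2}w^\eta_g\pmod{\n\Lambda}\qquad(i\geq2).
\]
Since $\lambda\equiv\lambda^\eta$ modulo $\epsilon$, we have $\lambda(\Lambda)\subseteq\epsilon\sO$ by \eqref{eq:vanishing}. Thus
\[
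b_i\equiv(-1)^i\epsilon\,\lambda^\eta\bigl((T^\eta_g)^{i-2}w^\eta_g\bigr)\pmod{\epsilon\n}\qquad(i\geq2).
\]
We also have $b_1=\langle f^{p-1}\rangle\equiv-\epsilon\lambda^\eta(g)$ modulo $\epsilon^2$.
We raise these congruences to the power $p^{i-1}$.
Both sides then become polynomials, and a polynomial lying in $\epsilon^{p^{i-1}}\n$ is divisible by $\epsilon^{p^{i-1}+1}$.
\end{claimproof}

By \eqref{eq:Ej}, we have $\lambda_0(\bx)\neq0$. We put
\[
t:=\frac{c}{\lambda_0(\bx)}\,\bx_1\cdots\bx_{r-1},\qquad g':=g+\eta^{-1}Dt .
\]

\begin{claim}\label{claim:eta}
Each $\beta^\eta_i(g')$ is a polynomial in $\eta$ and $g$. Its value at $\eta=0$ is $\beta_1(g)-c$ for $i=1$, and $\beta_i(g)$ for $i\geq2$.
\end{claim}

\begin{claimproof}
We have $\langle D^{p-1}\rangle_r\equiv-\eta\langle E_r^{p-2}\bx_r\rangle_r$ modulo $\eta^2$.
Hence $\lambda^\eta(Dt)\equiv-c\eta$ modulo $\eta^2$, which settles the case $i=1$.
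Since $D^{p-1}\equiv\langle D^{p-1}\rangle_r\,\bx_r^{p-1}$ modulo $\m^{[p]}$, we also have $\lambda^\eta((D)_N)\subseteq\eta\sO$.

Let $\n'\subseteq\sO$ be the ideal generated by all $p$-power roots of $\eta$, and put $\Lambda':=\sO[x]_N+\eta^{-1}(D)_N$.
Then $\lambda^\eta(\Lambda')\subseteq\sO$.
We expand
\[
(f_\eta g')^{p-1}=(f_\eta g)^{p-1}+\sum_{j=1}^{p-1}\eta^{-j}D^pA_j\qquad(A_j\in\sO[x]).
\]
This shows that $T^\eta_{g'}$ preserves $\eta^{-1}(D)_N$, and that
\[
T^\eta_{g'}(w)\equiv T^\eta_g(w)\equiv T_g(w)\pmod{\n'\Lambda'}\qquad(w\in\sO[x]_N).
\]
In particular, $T^\eta_{g'}$ preserves $\Lambda'$ and $\n'\Lambda'$. Next, \eqref{eq:sum} gives
\[
\Delta_1(g')\sim\Delta_1(g)+\eta^{-p}t^p\Delta_1(D)+\sum_{j=1}^{p-1}\eta^{-j}DA'_j\qquad(A'_j\in\sO[x]).
\]
The middle term does not contribute to $w^\eta_{g'}$, because $u_1(E_1^{p-1})=0$.
The last sum contributes an element of $\eta^{-(p-1)/p}(D)_N\subseteq\n'\Lambda'$.
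Thus $w^\eta_{g'}\equiv w_g$ modulo $\n'\Lambda'$.

For $i\geq2$, it follows that $\beta^\eta_i(g')-\beta_i(g)\in\n'$.
This difference is a Laurent polynomial in $\eta$ and a polynomial in $g$, so it is a polynomial divisible by $\eta$.
\end{claimproof}

Choose $q$ larger than the degrees of $\Psi_1,\ldots,\Psi_s$ in $g$, and put
\[
B_i(\eta,g):=\beta^\eta_i(g')+\eta^q\Psi_i(\eta^q,\eta,g'),\qquad f'_\eta:=f_\eta+\eta^{q-1}Dt .
\]
Claim~\ref{claim:eta} shows that the $B_i$ are polynomials satisfying (2).
Since $f'_\eta+\eta^qg=f_\eta+\eta^qg'$, assertion (1) follows from Claim~\ref{claim:epsilon} and Lemma~\ref{lem:criterion}.
\end{proof}

\section{Monodromy of Cartier-fixed forms}\label{sec:monodromy}

In this section, we choose $f_0$ and a product of quadrics $g$ for which a long initial segment of the sequence $\ell_{g,1},\ell_{g,2},\ldots$ is linearly independent.
By Lemma~\ref{lem:semilinear}, we have to show that $\lambda_0$ has a small kernel on the fixed vectors of $T_g$.

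\subsection{A family containing a hyperplane arrangement}

\begin{conv}\label{conv:family}
Assume that $3\leq r\leq N/5$, and take blocks of sizes $N_j\geq\lfloor N/r\rfloor$.
We call three of the variables in the $j$-th block $x_{j,1},x_{j,2},x_{j,3}$, and we let $Y_j$ be the set of the others.
With $E$ as in Lemma~\ref{lem:cubic} and $\delta\in k$, we put
\[
\sigma_j:=\sum_{y\in Y_j}y,\qquad C_j:=\delta E(x_{j,1},x_{j,2},x_{j,3})+x_{j,1}x_{j,2}\sigma_j,\qquad E_j:=C_j\prod_{y\in Y_j}y .
\]
We have $\langle E_j^{p-1}\rangle_j=\delta^{p-1}\langle E^{p-1}\rangle$ and $\langle E_j^{p-2}\bx_j\rangle_j=\delta^{p-2}\langle E^{p-2}x_1x_2x_3\rangle$.
Hence \eqref{eq:Ej} holds for $\delta\neq0$.

Let $m:=\lfloor N/2\rfloor$.
Let $P$ be the affine space whose points $z$ consist of $\delta$, quadratic forms $Q_1,\ldots,Q_m$, and, if $N$ is odd, a linear form $L_N$.
For $z\in P$, let $g$ be the product of these forms.
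We write $T_z$ and $\lambda_z$ for the maps $T_g$ and $\lambda_0$ given by the formulas of Convention~\ref{conv:blocks}, which make sense also for $\delta=0$.
The operator $T_z$ preserves $\fb_N$, where $\fb$ is the monomial ideal
\[
\fb:=(Y_1)\cap\cdots\cap(Y_r)=(Y_1)\cdots(Y_r).
\]

We fix general linear forms $L_1,\ldots,L_N$, and let $z_0\in P$ be the point with $\delta=0$ and $Q_i=L_{2i-1}L_{2i}$.
The sets $\{L_{2i-1},L_{2i}\}$ are called the \emph{pairs}.
At $z_0$, the form $f_0g$ is the product of the $2N$ linear forms in $\cA:=\cY\sqcup\cC\sqcup\cL$, where
\[
\cY:=\bigcup_jY_j,\qquad \cC:=\bigcup_j\{x_{j,1},x_{j,2},\sigma_j\},\qquad \cL:=\{L_1,\ldots,L_N\}.
\]
Put $\Gamma_j:=Y_j\cup\{\sigma_j\}$. As the $L_i$ are general, a subset of $\cA$ with at most $N$ elements is linearly dependent if and only if it contains some $\Gamma_j$.
For an ordered basis $K\subseteq\cA$ of $S_1$, we put
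\[
e_K:=\det(K)\prod_{c\in\cA\setminus K}c .
\]
A change of the order affects only the sign of $e_K$.
\end{conv}

\begin{lem}\label{lem:span}
Each $e_K$ lies in $\fb_N$ and is fixed by $T_{z_0}$.
For each $a\in\cL$, the elements $e_K$ with $a\in K$ span $\fb_N$ over $k$.
\end{lem}

\begin{proof}
The complement of $K$ meets every $\Gamma_j$, so $e_K\in\fb$.
By (u3), we have $u(\det(K)\prod_{c\in K}c^{p-1})=\det(K)$, so $e_K$ is fixed.

Call a set $R\subseteq\cA\setminus\{a\}$ admissible if it meets every $\Gamma_j$, and put $\pi_R:=\prod_{c\in R}c$.
The ideal $\fb$ is generated by the $\pi_R$ with $R$ admissible and $|R|=r$.
If $R$ is admissible and $|R|<N$, then $\cA\setminus(R\cup\{a\})$ has at least $N$ elements and contains no $\Gamma_j$, so it spans $S_1$.
Hence $\pi_RS_1$ is spanned by products $\pi_{R'}$ with $R'$ admissible and $|R'|=|R|+1$.
By induction, $\fb_N$ is spanned by the $\pi_R$ with $R$ admissible and $|R|=N$.
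The complement of such an $R$ is a basis containing $a$.
\end{proof}

Let $P^\circ\subseteq P$ be the open set on which $T_z$ is bijective on $\fb_N$.
It contains $z_0$ by Lemma~\ref{lem:span}. We put
\[
\cV:=\{(z,\kappa)\in P^\circ\times\fb_N\mid T_z(\kappa)=\kappa\}.
\]
In the monomial basis, $\cV$ is given by equations $\kappa_\mu^p=\sum_{\mu'}A_{\mu\mu'}(z)\kappa_{\mu'}$, where $A(z)$ is an invertible matrix of polynomials.
Thus $\cV$ is a finite \'etale group scheme over $P^\circ$.
Let $\cW\subseteq\cV$ be the union of those connected components on which the regular function $\lambda_z(\kappa)$ vanishes identically.
The addition map of $\cV$ is finite \'etale, so $\cW$ is a subgroup scheme.
We denote the fibers over $z$ by $\W_z\subseteq\V_z$, and we put $\V:=\V_{z_0}$ and $\W:=\W_{z_0}$.

Since $\cV$ is smooth, its connected components are irreducible.
Hence, for general $z$, the kernel of $\lambda_z$ on $\V_z$ is $\W_z$, and
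\begin{equation}\label{eq:rank}
\dim_{\F_p}\lambda_z(\V_z)=\dim_{\F_p}\V/\W .
\end{equation}
We will use repeatedly that a morphism from a connected variety to $\cV$ lands in $\cW$ as soon as one point does.

\subsection{Reflections}
In this subsection, we find elements of the monodromy group by smoothing one pair of hyperplanes to a quadric.

For an ordered linearly independent set $V$ of $N-1$ linear forms, let $v_V\in k^N$ be the vector with $L(v_V)=\det(V,L)$ for all $L\in S_1$.
We call a subset of $\cA$ \emph{thin} if it omits at least two elements of every $Y_j$.
If $V$ is thin and $|V|=N-1$, then $(V,c)$ is a basis for every $c\in\cA\setminus V$, and we can define
\[
\rho_V(\kappa):=\kappa(v_V)\Big/\prod_{c\in\cA\setminus V}c(v_V)\qquad(\kappa\in S_N).
\]
Directly from the definitions, we have
\begin{equation}\label{eq:residue}
\rho_V(e_{(V,c)})=1,\qquad \rho_V(e_K)=0\quad\text{if } V\not\subseteq K .
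\end{equation}
In particular, $\rho_V(\V)\subseteq\F_p$ by Lemmas~\ref{lem:semilinear} and~\ref{lem:span}.

\begin{lem}\label{lem:reflection}
Let $\{a,b\}$ be a pair, and let $J\subseteq\cA\setminus\{a,b\}$ be a thin ordered set with $|J|=N-2$.
Then $\W$ is stable under
\[
\tau(\kappa):=\kappa-\bigl(\rho_{(J,a)}(\kappa)-\rho_{(J,b)}(\kappa)\bigr)\,e_{(J,a,b)}.
\]
Consequently, either $e_{(J,a,b)}\in\W$, or $\rho_{(J,a)}=\rho_{(J,b)}$ on $\W$.
\end{lem}

\begin{proof}
Put $\cA':=\cA\setminus\{a,b\}$.
By a \emph{line} (resp.\ a \emph{vertex}) we mean a line (resp.\ a point) of $\P^{N-1}$ cut out by members of $\cA'$.
For $Q\in S_2$, let $z(Q)\in P$ be obtained from $z_0$ by replacing $ab$ with $Q$.
Let $U\subseteq S_2$ be the open set of those $Q$ with $z(Q)\in P^\circ$ which have two distinct zeros on every line and vanish at no vertex.
Then $ab\in U$.
Let $\widetilde U\to U$ be the finite \'etale cover whose points consist of $Q\in U$ and one zero $\xi_\Lambda$ of $Q$ on each line $\Lambda$.

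\begin{claim}
The cover $\widetilde U$ is connected.
\end{claim}

\begin{claimproof}
For a line $\Lambda$, the variety $\{(Q,\xi)\in S_2\times\Lambda\mid Q(\xi)=0\}$ is a vector bundle over $\Lambda$, and so it is smooth and irreducible.
Over $\{Q|_\Lambda\neq0\}$ it is a double cover of $S_2$.
This cover fails to be \'etale exactly along the irreducible divisor where $Q|_\Lambda$ has a double zero, also when $p=2$.
Distinct lines give distinct divisors.
Hence the quadratic extension of $k(U)$ attached to $\Lambda$ is not contained in the compositum of those attached to the other lines, and the claim follows.
\end{claimproof}

We construct two kinds of morphisms $\widetilde U\to\cV$ over $P^\circ$.

First, let $J'\subseteq\cA'$ be an ordered independent set of $N-2$ forms, cutting out the line $\Lambda$.
Choose linear forms $l',l$ with $Q=l'l$ on $\Lambda$ and $l(\xi_\Lambda)=0$. We put
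\[
\kappa_{J'}:=\det(J',l',l)\prod_{c\in\cA'\setminus J'}c .
\]
This does not depend on the choice of $l'$ and $l$, and it is fixed by $T_{z(Q)}$ by (u2) and (u3).

Second, let $V\subseteq\cA'$ be an ordered independent set of $N-1$ forms, and put $v:=v_V$.
For $c\in V$, let $\Lambda_c$ be the line cut out by $V\setminus\{c\}$.
The vector $v$ and the points $\xi_{\Lambda_c}$ are linearly independent.
Thus there is a unique linear form $l_V$ that vanishes at all the $\xi_{\Lambda_c}$ and satisfies $l_V(v)=Q(v)$. We put
\[
\kappa_V:=l_V\prod_{c\in\cA'\setminus V}c .
\]
To see that $\kappa_V$ is fixed, we must check that $u\bigl((Q\prod_{c\in V}c)^{p-1}l_V\bigr)=l_V$.
Complete $V$ to coordinates $(V,x)$ of determinant one, so that $x(v)=1$.
Both sides are linear forms, so it suffices to compare them on each $\Lambda_c$, which has coordinates $(c,x)$.
There we have $Q=l_V\cdot(x+\alpha c)$ for some $\alpha\in k$.
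By (u2), the left-hand side restricts to $l_V\,u\bigl((c(x+\alpha c))^{p-1}\bigr)=l_V$, as required.

Both $\kappa_{J'}$ and $\kappa_V$ lie in $\fb_N$, because an independent set omits an element of each $\Gamma_j$.

Let $\zeta_0\in\widetilde U$ be the point with $Q=ab$ at which every $\xi_\Lambda$ lies on $\{b=0\}$.
There $l_V=a(v_V)\,b$, and hence
\[
\kappa_{J'}(\zeta_0)=e_{(J',a,b)},\qquad \kappa_V(\zeta_0)=e_{(V,a)} .
\]
These elements span $\V$ over $\F_p$ by Lemmas~\ref{lem:semilinear} and~\ref{lem:span}.
Let $\Lambda$ be the line cut out by $J$, and let $\zeta_1$ be obtained from $\zeta_0$ by changing only $\xi_\Lambda$.
As $J$ is thin, no member of $\cA'\setminus J$ vanishes on $\Lambda$.
Therefore the only sections whose values at $\zeta_0$ and $\zeta_1$ can differ are, up to the order of the indices, $\kappa_J$ and the $\kappa_{(J,c)}$.

Clearly $\kappa_J(\zeta_1)=-\kappa_J(\zeta_0)$.
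For $V=(J,c)$, the difference $l_V(\zeta_1)-l_V(\zeta_0)$ vanishes on $\Lambda_{c'}$ for all $c'\in J$, so it is a multiple of $c$.
On $\Lambda$, it equals
\[
b(v_V)\,a-a(v_V)\,b=\det(J,c,b)\,a-\det(J,c,a)\,b=\det(J,a,b)\,c
\]
by Cramer's rule.
Hence $\kappa_V(\zeta_1)=\kappa_V(\zeta_0)+e_{(J,a,b)}$.
Comparing with \eqref{eq:residue}, we see that each of our sections $\kappa$ satisfies $\kappa(\zeta_1)=\tau(\kappa(\zeta_0))$.

Every element of $\W$ is of the form $\kappa(\zeta_0)$ for an $\F_p$-linear combination $\kappa$ of these sections.
Since $\widetilde U$ is connected, we get $\kappa(\zeta_1)\in\W$.
\end{proof}

\subsection{The rank estimate}
We say that a subset of $\cA$ \emph{splits} a pair if it contains exactly one of its two members.

\begin{lem}\label{lem:not in W}
Let $K\subseteq\cA$ be a thin set with $|K|=N$ that meets every $Y_j$ and splits at least $|K\cap\cC|$ pairs.
Then $e_K\notin\W$.
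\end{lem}

\begin{proof}
We use induction on $|K\cap\cC|$. Suppose that $e_K\in\W$.

Assume first that there is $c\in K\cap\cC$.
Choose a split pair $\{a,b\}$ with $a\in K$, and put $J:=K\setminus\{a,c\}$.
Then $\rho_{(J,a)}(e_K)=\pm1$ and $\rho_{(J,b)}(e_K)=0$, so $e_{(J,a,b)}\in\W$ by Lemma~\ref{lem:reflection}.
The set $J\cup\{a,b\}$ has the same elements of $\cY$ as $K$, has one fewer element of $\cC$, and splits one fewer pair.
This contradicts the induction hypothesis.

Assume now that $K\subseteq\cY\cup\cL$.
We let $\delta$ and $L_1,\ldots,L_N$ vary, keeping $Q_i=L_{2i-1}L_{2i}$.
The values for which the corresponding point $z$ lies in $P^\circ$ form an irreducible variety.
On this variety,
\[
\kappa:=\det(K)\prod_jC_j\prod_{y\in\cY\setminus K}y\prod_{L\in\cL\setminus K}L
\]
defines a morphism to $\cV$, by the computation in Lemma~\ref{lem:span}.
Its value over $z_0$ is $e_K$. Hence $\lambda_z(\kappa)$ vanishes identically in $\delta$ and the $L_i$.
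As $\det(K)$ is not identically zero and $|\cL\setminus K|=|K\cap\cY|$, we obtain
\[
\lambda_z\Bigl(w\prod_jC_j\prod_{y\in\cY\setminus K}y\Bigr)=0
\]
for every $\delta$ and every monomial $w$ of degree $|K\cap\cY|$.

Choose $y_j\in K\cap Y_j$, and take $w:=\prod_j(x_{j,3}/y_j)\prod_{y\in K\cap\cY}y$.
By (u1), the left-hand side is the product over $j$ of
\[
\Bigl\langle C_j^{p-1}\,\frac{x_{j,3}}{y_j}\prod_{y\in Y_j}y^{p-1}\Bigr\rangle_j=-\delta^{p-2}\langle E^{p-2}x_1x_2x_3\rangle .
\]
This is non-zero for $\delta\neq0$, a contradiction.
\end{proof}

\begin{prop}\label{prop:rank}
With the notation of Convention~\ref{conv:family}, a general point $z\in P$ satisfies
\[
\dim_{\F_p}\lambda_z(\V_z)\geq M-4^N\bigl(8^{-r}+8N\,2^{-\lfloor N/r\rfloor}+N^{3r}2^{-\lfloor N/2\rfloor}\bigr).
\]
\end{prop}

\begin{proof}
Fix $\omega\in\cC$. There are exactly $M$ subsets $V\subseteq\cA\setminus\{\omega\}$ with $|V|=N-1$.
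Let $\mathcal G$ be the set of those which are thin, meet every $Y_j$, and split more than $3r$ pairs, and fix an order on each of them.
By \eqref{eq:residue}, we have $\rho_V(e_{(V',\omega)})=1$ if $V=V'$, and $\rho_V(e_{(V',\omega)})=0$ otherwise, for $V,V'\in\mathcal G$.
Thus the map
\[
\rho:=(\rho_V)_{V\in\mathcal G}\colon\V\longrightarrow\F_p^{\mathcal G}
\]
is surjective.

Let $V=J\cup\{a\}\in\mathcal G$ split the pair $\{a,b\}$. Then $V':=J\cup\{b\}$ also belongs to $\mathcal G$.
Since $|\cC|=3r$, Lemma~\ref{lem:not in W} applies to $J\cup\{a,b\}$.
By Lemma~\ref{lem:reflection}, we get $\rho_V=\pm\rho_{V'}$ on $\W$.
Such exchanges divide $\mathcal G$ into classes, each with more than $2^{3r}$ elements.
An element of $\rho(\W)$ is determined by one coordinate from each class, and therefore
\[
\dim_{\F_p}\V/\W\geq(1-8^{-r})|\mathcal G|\geq|\mathcal G|-8^{-r}4^N .
\]

It remains to estimate $|\mathcal G|$.
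Among all $4^N$ subsets of $\cA$, the proportion that miss $Y_j$ or omit at most one element of $Y_j$ is $(N_j-1)2^{3-N_j}$.
The sum of these proportions over $j$ is at most $8N\,2^{-\lfloor N/r\rfloor}$.
The proportion that split at most $3r$ pairs is $2^{-m}\sum_{i\leq3r}\binom mi\leq N^{3r}2^{-m}$.
Hence
\[
|\mathcal G|\geq M-4^N\bigl(8N\,2^{-\lfloor N/r\rfloor}+N^{3r}2^{-m}\bigr),
\]
and we conclude by \eqref{eq:rank}.
\end{proof}

\section{Existence of Calabi--Yau hypersurfaces of large height}\label{sec:existence}

\subsection{Smooth members of the height strata}
The hypersurfaces $\{f_0+\epsilon g=0\}$ are singular when $g$ is a product of quadrics.
The next lemma allows us to smooth them without leaving a height stratum.
This is the step that requires the number $r$ of blocks to be large.

\begin{lem}\label{lem:jets}
In Convention~\ref{conv:blocks}, assume that each $E_j$ is a product of forms of degree at most three.
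Let $g\in S_N$ be such that $\ell_{g,1},\ldots,\ell_{g,s}$ are linearly independent, and let
\[
1\leq h\leq s-4^Nr(7/8)^{r-1}.
\]
Then $\bigcap_{i<h}\Ker(\ell_{g,i})$ separates first jets.
\end{lem}

\begin{proof}
Suppose not. Then some non-zero functional $\ell=\sum_{i<h}c_i\ell_{g,i}$ vanishes on $(\fp^2)_N$, where $\fp$ is the ideal of a point.
By Lemma~\ref{lem:limit}(1), it also vanishes on each $(E_j)_N$.
If $E_j\notin\fp$, then $(E_j)_N+(\fp^2)_N=S_N$ because $N_j<N$, and this forces $\ell=0$.
Hence each $E_j$ has a factor $F_j\in\fp$ of degree at most three.

The ideal $\fc:=(F_iF_j\mid i<j)$ is contained in $\fp^2$, and $T_g$ preserves $\fc_N$ by Lemma~\ref{lem:limit}(1).
Thus the functionals
\[
w\longmapsto\ell(T_g^aw)^{p^a}=\sum_{i<h}c_i^{p^a}\ell_{g,i+a}(w)\qquad(0\leq a\leq s-h+1)
\]
vanish on $\fc_N$. They are linearly independent, so $s-h+2\leq\dim(S/\fc)_N$.

Let $\mu_j$ be the leading monomial of $F_j$ for some term order.
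The space $(S/\fc)_N$ is spanned by the monomials that are divisible by at most one of the $\mu_j$.
The $\mu_j$ involve disjoint sets of variables.
Hence, for a fixed $j_0$, the monomials divisible by no $\mu_j$ with $j\neq j_0$ have the generating series
\[
(1-X)^{-N}\prod_{j\neq j_0}(1-X^{\deg F_j}).
\]
Its value at $X=1/2$ is at most $2^N(7/8)^{r-1}$, so its coefficient of $X^N$ is at most $4^N(7/8)^{r-1}$.
Therefore $\dim(S/\fc)_N\leq4^Nr(7/8)^{r-1}\leq s-h$, a contradiction.
\end{proof}

\begin{thm}\label{thm:explicit}
Let $3\leq r\leq N/5$, and put
\[
\varepsilon(N,r):=r(7/8)^{r-1}+8^{-r}+8N\,2^{-\lfloor N/r\rfloor}+N^{3r}2^{-\lfloor N/2\rfloor}.
\]
For every integer $h$ with $1\leq h\leq M-4^N\varepsilon(N,r)$, there is a smooth hypersurface of degree $N$ and height $h$ in $\P^{N-1}_k$.
\end{thm}

\begin{proof}
Take a general point $z\in P$ as in Proposition~\ref{prop:rank}.
It has $\delta\neq0$, so it gives forms $E_j$ satisfying \eqref{eq:Ej}, together with a product $g_0$ of forms of degree at most two.
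Put $s:=\dim_{\F_p}\lambda_z(\V_z)$.
Then $h\leq s-4^Nr(7/8)^{r-1}$, and the functionals $\ell_{g_0,1},\ldots,\ell_{g_0,s}$ are linearly independent by Lemma~\ref{lem:semilinear}(2).

We apply Proposition~\ref{prop:leading} with $c:=\beta_1(g_0)$.
Write $d'B_i$ for the differential of $B_i$ in the direction of $S_N$.
By Lemma~\ref{lem:limit}, we have
\[
B_i(0,g_0)=0,\qquad d'B_i(0,g_0)=\ell_{g_0,i}\qquad(1\leq i\leq s).
\]
Let $\Omega\subseteq\A^1\times S_N$ be the open set on which $d'B_1,\ldots,d'B_h$ are linearly independent and $\bigcap_{i<h}\Ker(d'B_i)$ separates first jets.
It contains $(0,g_0)$ by Lemma~\ref{lem:jets}. Hence
\[
Z:=\Omega\cap\{B_1=\cdots=B_{h-1}=0\}
\]
is non-empty and smooth over $\A^1$.
A smooth morphism is open, so the fiber $Z_\eta$ is non-empty for some $\eta\neq0$.

Let $Z'$ be a component of $Z_\eta$.
Since $d'B_h$ is non-zero on the tangent spaces of $Z'$, the function $B_h$ does not vanish identically on $Z'$.
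The map $g\mapsto f'_\eta+\eta^qg$ is a scaling followed by a translation, so the tangent spaces of the image of $Z'$ also separate first jets.
For general $g\in Z'$, the form $f'_\eta+\eta^qg$ therefore defines a smooth hypersurface by Lemma~\ref{lem:Bertini}.
Its height is $h$ by Proposition~\ref{prop:leading}(1).
\end{proof}

\subsection{Asymptotic sharpness of the height bound}
In this subsection, we deduce the results stated in the introduction. Recall the bound $H(n)$ from \eqref{eq:GK}.

\begin{thm}\label{thm:main}
There is an absolute constant $n_0$ with the following property.
Let $n\geq n_0$, let $k$ be an algebraically closed field of any characteristic $p>0$, and let $h$ be an integer with
\[
1\leq h\leq\bigl(1-e^{-\sqrt n/8}\bigr)H(n).
\]
Then there is a smooth Calabi--Yau hypersurface of dimension $n$ over $k$ whose Artin--Mazur height is $h$.
\end{thm}

\begin{proof}
We apply Theorem~\ref{thm:explicit} with $N:=n+2$ and $r:=\lfloor\sqrt N\rfloor$.
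Then $\lfloor N/r\rfloor\geq r$, and so $\varepsilon(N,r)=O\bigl(\sqrt N(7/8)^{\sqrt N}\bigr)$.
Since $M=\frac12\binom{2N}{N}\geq4^N/(4\sqrt N)$ and $\log(8/7)>1/8$, we have
\[
4^N\varepsilon(N,r)\leq e^{-\sqrt n/8}M
\]
for all large $n$. None of these estimates involves $p$.
As $H(n)\leq M$, every $h$ in the stated range is the quasi-$F$-split height of a smooth hypersurface of degree $n+2$ in $\P^{n+1}_k$.
This is its Artin--Mazur height by \cite[Theorem~4.5]{Yob19}.
\end{proof}

For a positive integer $h$, let $d_p(h)$ be the least $n\geq3$ such that some smooth Calabi--Yau hypersurface of dimension $n$ over $\overline{\F}_p$ has height $h$.
Let $d(h)$ be the least $n\geq3$ with $h\leq H(n)$.

\begin{cor}\label{cor:dimension}
The following hold.
\begin{itemize}
\item[\textup{(1)}] There is an absolute constant $h_0$ such that $d(h)\leq d_p(h)\leq d(h)+1$ for all $h\geq h_0$ and all $p$.
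\item[\textup{(2)}] The set of those $h$ for which $d_p(h)=d(h)$ for every prime $p$ has natural density one.
\item[\textup{(3)}] We have $d_p(h)=\log_4h+\frac12\log_4\log h+O(1)$ for $h\geq2$, uniformly in $p$.
\end{itemize}
\end{cor}

\begin{proof}
The inequality $d(h)\leq d_p(h)$ is \eqref{eq:GK}.
By Stirling's formula, $H(n)$ is asymptotic to $4^{n+2}/(2\sqrt{\pi n})$.
In particular, $H(n)\leq(1-e^{-\sqrt{n+1}/8})H(n+1)$ for large $n$, and (1) follows from Theorem~\ref{thm:main}.
The same asymptotic formula gives $d(h)=\log_4h+\frac12\log_4\log h+O(1)$.
Theorem~\ref{thm:main} also bounds $d_p(h)$ independently of $p$ for $h<h_0$, so (3) follows.

Suppose that $n:=d(h)\geq n_0$ and that $d_p(h)\neq n$ for some $p$.
Then $(1-e^{-\sqrt n/8})H(n)<h\leq H(n)$.
The number of such $h\leq X$ is at most
\[
\sum_{n\leq d(X)}\bigl(e^{-\sqrt n/8}H(n)+1\bigr)=o\bigl(H(d(X))\bigr)=o(X),
\]
which proves (2).
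\end{proof}

\begin{rmk}\label{rmk:open}
It is natural to ask whether every $h\leq H(n)$ occurs for every $n\geq3$ and every $p$.
Theorem~\ref{thm:main} leaves open the top $e^{-\sqrt n/8}$ fraction of this range, as well as all small $n$.
For instance, it does not decide whether quintic threefolds of height $H(3)=102$ exist in every characteristic.
The main term of the error comes from the smoothing argument in Lemma~\ref{lem:jets}, and we have not tried to optimize the constants.
\end{rmk}

\end{document}
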